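\documentclass{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\CW}{\mathbb{C}W}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[A short proof of Dez\'el\'ee's criterion]{A short proof of
Dez\'el\'ee's finiteness criterion for the rational Cherednik algebra}
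\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce from a single commutator Dez\'el\'ee's criterion for a
simple module over the rational Cherednik algebra to be
finite-dimensional. The argument uses neither $\fsl(2)$ nor a
contravariant form.
\end{abstract}

\maketitle

\section{Introduction and notation}\label{sec1}

Fix a reduced root system $R\subset\fa_\R^*$ of rank $\ell\ge1$, with
positive roots $R^+$, coroots $\alpha^\vee$, reflections $r_\alpha$
and Weyl group $W$, together with a $W$-invariant function
$k:R\to\C$. Write $\fa$ for the complexification of $\fa_\R$ and
$\calP=\bigoplus_{n\ge0}\calP_n$ for the algebra of polynomial
functions on $\fa$. Choose a basis $z_1,\dots,z_\ell$ of $\fa_\R^*$,
orthonormal for a $W$-invariant inner product, and let
$e_1,\dots,e_\ell$ be the dual basis. Put
\[
E=\frac12\sum_{i=1}^\ell z_i^2\in\calP^W,\qquad
T_i=\partial_i+\sum_{\alpha\in R^+}k_\alpha
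\frac{\dual{\alpha}{e_i}}{\alpha}\,(1-r_\alpha)\in\End_\C(\calP),
\]
where $\partial_i=\partial/\partial z_i$. The Dunkl operators $T_i$
lower degrees by one, and conjugation by $W$ transforms them like the
$e_i$. Let $\calS$ be the algebra they generate. The rational
Cherednik algebra $\calH=\calH(k)$ is generated inside
$\End_\C(\calP)$ by $\calP$, $W$ and $\calS$.

We take from the literature on $\calH$ only the two facts needed to
set up its Verma modules: $\calS$ is commutative \cite{Du}, and
multiplication is a linear isomorphism
$\calP\otimes\CW\otimes\calS\to\calH$ (the PBW theorem, \cite{EG}).

Each irreducible $W$-module $V_\chi$ is the lowest degree part of a
graded simple $\calH$-module $L(\chi)$. Dez\'el\'ee
\cite[Th\'eor\`emes 4.1 and 5.4]{De} proved that every
finite-dimensional simple $\calH$-module is some $L(\chi)$, and that,
for $0\ne v\in V_\chi$,
\begin{equation}\label{crit}
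\dim L(\chi)<\infty\iff E^nv=0\text{ in $L(\chi)$ for some }n\ge0 .
\end{equation}
The substance lies in the implication from right to left, where the
nilpotence of one polynomial has to force that of all the $z_i$.

We know of three ways to obtain it. The original proof shows that the
contravariant form vanishes in high degree, by expanding Heckman's
formula \cite{He} for a polynomial in the $T_i$ as an iterated
commutator with $\sum T_i^2$. The second, which is the simplest of
the three, is contained in Norton's proof of \cite[Lemma~3.2]{No}.
Reduced to its essentials, it extends the nilpotence of $E$ to every
vector, places $E$ in an $\fsl(2)$-triple, and bounds the degrees by
the symmetry of weights in finite-dimensional $\fsl(2)$-modules. The
third is to quote the theorem that the support of $L(\chi)$ is a
union of fixed spaces of parabolic subgroups \cite{Gi,BE}: these
spaces are defined over $\R$, so $E$ vanishes on no nonzero one.

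The proof given here needs none of these tools. If $u=E^mv$ is the
last nonzero term of the sequence $v,Ev,E^2v,\dots$, then
\[
0=T_iE^{m+1}v=(m+1)\,z_iu\qquad(1\le i\le\ell).
\]
Thus $u$ generates the simple module $L(\chi)$ and is killed by the
generators that raise degrees, so nothing lies above it. This last
inference is standard, and it occurs as a preliminary step in
\cite[Lemma~3.2]{No}. The commutator $[T_i,E]=z_i$ is classical too.
Our contribution is the observation that it produces the required
vector $u$ at once, which makes the rest of the earlier arguments
unnecessary.

Sections~\ref{sec2} and~\ref{sec3} contain standard facts
(cf.~\cite{DO,GGOR}), with proofs. In Section~\ref{sec4} we show that
a finite-dimensional simple module is an $L(\chi)$
(Theorem~\ref{thm41}). In Section~\ref{sec5} we prove \eqref{crit}
(Theorem~\ref{thm51}). The same vector $u$ then gives the exact
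exponent and the top degree of $L(\chi)$ (Proposition~\ref{prop53}),
for which \cite{De} uses $\fsl(2)$, and we restate the criterion as
polynomial equations in $k$ (Corollary~\ref{cor55}).
Section~\ref{sec6} gives two illustrations.

\section{Properties of $\calH$}\label{sec2}

For $p,q\in\calP$ we have
$(1-r_\alpha)(pq)-p\,(1-r_\alpha)(q)=(p-r_\alpha(p))\,r_\alpha(q)$.
Hence, in $\calH$,
\begin{equation}\label{comm}
[T_i,p]=\partial_i(p)+\sum_{\alpha\in R^+}k_\alpha\dual{\alpha}{e_i}
\frac{p-r_\alpha(p)}{\alpha}\,r_\alpha .
\end{equation}
The sum vanishes when $p$ is $W$-invariant. In particular,
\begin{equation}\label{key}
[T_i,E^{n+1}]=(n+1)\,z_iE^n\qquad(n\ge0).
\end{equation}
Taking $p=z_j$ instead, we get
\begin{equation}\label{cij}
c_{ij}:=[T_i,z_j]=\delta_{ij}+\sum_{\alpha\in R^+}k_\alpha
\dual{\alpha}{e_i}\dual{z_j}{\alpha^\vee}\,r_\alpha\in\CW .
\end{equation}

\begin{lemma}\label{lem21}
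{\rm 1.} The algebra $\calH$ is the linear span
$\calS\cdot\CW\cdot\calP$.

\noindent{\rm 2.} The element
$H=\sum_iz_iT_i+\frac\ell2+\sum_{\alpha\in R^+}k_\alpha r_\alpha$
commutes with $W$ and satisfies $[H,z_i]=z_i$ and $[H,T_i]=-T_i$.
\end{lemma}

\begin{proof}
1. Consider a word in the generators, and induct on the number of its
letters of the form $z_j$ or $T_i$. Moving an element of $W$ across
such a letter does not change this number. By \eqref{cij}, replacing
$z_jT_i$ by $T_iz_j$ changes the word by terms having two fewer such
letters. So the word can be put in the required order.

2. Since $\sum_i\dual{\alpha}{e_i}z_i=\alpha$, the operator $H$ on
$\calP$ equals $\sum_iz_i\partial_i$ plus a constant. The operators
$w\in W$, $z_i$ and $T_i$ have degrees $0$, $1$ and $-1$.
\end{proof}

\section{Verma modules over $\calH$}\label{sec3}

Let $V_\chi$ be an irreducible $W$-module with character $\chi$, and
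let the $T_i$ act on it by zero.

\begin{defn}[\cite{DO}]
The Verma module attached to $\chi$ is
$M(\chi)=\calH\otimes_{\calS\cdot\CW}V_\chi$.
\end{defn}

By the PBW theorem, $M(\chi)$ is the direct sum of the
finite-dimensional spaces $M_n(\chi)=\calP_n\otimes V_\chi$, $n\ge0$.
Set
\[
b_\chi(k)=\frac\ell2+\sum_{\alpha\in R^+}k_\alpha
\frac{\chi(r_\alpha)}{\chi(1)} .
\]
This is the scalar by which the central element
$\frac\ell2+\sum_{\alpha\in R^+}k_\alpha r_\alpha$ of $\CW$ acts on
$V_\chi$.

\begin{prop}\label{prop32}
{\rm 1.} The element $H$ acts on $M_n(\chi)$ by $n+b_\chi(k)$. The
elements $w\in W$, $z_i$ and $T_i$ act on $M(\chi)$ with degrees $0$,
$1$ and $-1$.

\noindent{\rm 2.} The module $M(\chi)$ has a largest proper submodule
$R(\chi)$. It is graded, and its component $R_0(\chi)$ is zero.
\end{prop}

\begin{proof}
The element $H$ acts on $M_0(\chi)=V_\chi$ by $b_\chi(k)$, so the
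first part follows from Lemma~\ref{lem21}(2). A submodule is stable
under $H$ and is therefore graded. If it is proper, it meets $V_\chi$
trivially, because $V_\chi$ is irreducible and generates $M(\chi)$.
The sum of all proper submodules thus lies in positive degrees and is
proper.
\end{proof}

Consequently $L(\chi)=M(\chi)/R(\chi)$ is the only simple quotient of
$M(\chi)$. It is graded by the finite-dimensional spaces
$L_n(\chi)=M_n(\chi)/R_n(\chi)$, and $L_0(\chi)=V_\chi$.

\section{Finite-dimensional irreducible $\calH$-modules}\label{sec4}

The next proof is the usual lowest weight argument, as in
\cite[Th\'eor\`eme~4.1]{De}. It needs only the element $H$.

\begin{theorem}\label{thm41}
Every finite-dimensional simple $\calH$-module $V$ is isomorphic to
some $L(\chi)$.
\end{theorem}

\begin{proof}
Take an eigenvalue $\lambda$ of $H$ on $V$ such that $\lambda-1$ is
not an eigenvalue. By Lemma~\ref{lem21}(2), its eigenspace is
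$W$-stable and killed by the $T_i$. An irreducible $W$-submodule
$V_\chi$ of this eigenspace gives a nonzero homomorphism
$M(\chi)\to V$. So $V$ is a simple quotient of $M(\chi)$.
\end{proof}

\section{The finite-dimensional modules $L(\chi)$}\label{sec5}

Fix $0\ne v\in V_\chi$. We use the same letter for this vector in
$M(\chi)$ and in $L(\chi)$.

\begin{theorem}[{\cite[Th\'eor\`eme~5.4]{De}}]\label{thm51}
We have $\dim L(\chi)<\infty$ if and only if $E^nv\in R_{2n}(\chi)$
for some $n\ge0$.
\end{theorem}

\begin{proof}
If $L(\chi)$ is finite-dimensional, then $R_{2n}(\chi)=M_{2n}(\chi)$
for large $n$.

Conversely, suppose that a power of $E$ kills $v$ in $L(\chi)$. As
$v\ne0$ there, we can choose $m\ge0$ with $u:=E^mv\ne0$ and
$E^{m+1}v=0$. Since $T_iv=0$, formula \eqref{key} gives
\begin{equation}\label{top}
0=T_iE^{m+1}v=(m+1)\,z_iu\qquad(1\le i\le\ell).
\end{equation}
Hence $\calP u=\C u$. By simplicity and Lemma~\ref{lem21}(1),
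\begin{equation}\label{gen}
L(\chi)=\calH u=\calS\cdot\CW u
\subset L_0(\chi)\oplus\dots\oplus L_{2m}(\chi),
\end{equation}
because $u$ has degree $2m$ and neither $W$ nor $\calS$ raises
degrees. The right-hand side is finite-dimensional.
\end{proof}

Together, Theorems~\ref{thm41} and~\ref{thm51} say that $\calH(k)$
has a nonzero finite-dimensional module exactly when the condition of
Theorem~\ref{thm51} holds for at least one $\chi$. The rest of this
section derives the complements to that result.

\begin{remarks}\label{rem52}
(1) The hypothesis in \cite[Lemma~3.2]{No} is that $E$ kills some
nonzero vector of $L(\chi)$. This reduces to Theorem~\ref{thm51}.
Indeed, as in that paper, the vectors killed by a power of $E$ form a
submodule: $E$ commutes with $\calP$ and $W$, and $E^na=0$ implies
$E^{n+1}T_ia=0$ by \eqref{key}. If this submodule is nonzero, it
contains $v$.

(2) In \eqref{crit} one may replace $E$ by any homogeneous
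$f\in\calP^W$ of positive degree whose partial derivatives generate
an ideal $J$ of finite codimension. For the last nonzero vector
$u=f^mv$, the computation \eqref{top} reads $Ju=0$. So $\calP u$ is
finite-dimensional, and $L(\chi)=\calS\cdot\CW\cdot\calP u$ again
lies in finitely many degrees.
\end{remarks}

\subsection*{Structure of a finite-dimensional $L(\chi)$}
The description in \cite[Proposition~5.6]{De} can be read off from
\eqref{top} and \eqref{gen}.

\begin{prop}\label{prop53}
Suppose that $\dim L(\chi)<\infty$, and let $m\in\N$ be least with
$E^{m+1}v\in R(\chi)$. Then:
\begin{enumerate}
\item[{\rm(i)}] $b_\chi(k)=-m$, so that $m$ does not depend on $v$;
\item[{\rm(ii)}] $L(\chi)=\bigoplus_{n=0}^{2m}L_n(\chi)$, and
$E^m:L_0(\chi)\to L_{2m}(\chi)$ is an isomorphism of $W$-modules.
\end{enumerate}
\end{prop}

\begin{proof}
(i) By \eqref{cij},
$\sum_ic_{ii}=\ell+2\sum_{\alpha\in R^+}k_\alpha r_\alpha$, which
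acts on $V_\chi$ by $2b_\chi(k)$. By \eqref{key},
$\sum_i[T_i,E^m]z_i=2mE^m$. With $u=E^mv\ne0$, we obtain from
\eqref{top}
\[
0=\sum_iT_iE^mz_iv=\sum_i[T_i,E^m]z_iv+E^m\sum_ic_{ii}v
=2\bigl(m+b_\chi(k)\bigr)u .
\]

(ii) The first assertion is \eqref{gen}. Taking degree $2m$ in
\eqref{gen} gives $L_{2m}(\chi)=\CW u=E^mV_\chi$. The $W$-linear map
$E^m$ is nonzero on the irreducible module $V_\chi$, so it is also
injective.
\end{proof}

\subsection*{Equations for the multiplicity}
In \cite{De}, $R(\chi)$ is introduced as the radical of a bilinear
form, and this turns the criterion into equations for $k$. For
completeness we recall the form (cf.~\cite{DO}) and check that the two
definitions of $R(\chi)$ agree.

Since $V_\chi$ is defined over $\R$, it carries a nondegenerate
symmetric $W$-invariant bilinear form $(\,\cdot\mid\cdot\,)$. For
$p\in\calP$, let $p(T)\in\calS$ be the result of substituting $T_i$
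for $z_i$. Define
\[
(p\otimes x,\,a)=\bigl(x\mid(p(T)a)_0\bigr)
\qquad(x\in V_\chi,\ a\in M(\chi)),
\]
where the subscript denotes the component of degree $0$. By
construction this form on $M(\chi)$ is $W$-invariant, makes distinct
degrees orthogonal, and satisfies $(z_ia,b)=(a,T_ib)$. The last two
properties determine it from its restriction to $V_\chi$, so it is
the form used in \cite{De}.

\begin{lemma}\label{lem54}
The form is symmetric, and its radical is $R(\chi)$.
\end{lemma}

\begin{proof}
It is symmetric in degree $0$. If it is symmetric in degrees at most
$n$, then for $a,b\in M_n(\chi)$,
\[
(z_ia,z_jb)=(a,z_jT_ib)+(a,c_{ij}b)=(T_ib,T_ja)+(a,c_{ij}b).
\]
Here $c_{ij}=c_{ji}$, because
$\dual{z_j}{\alpha^\vee}=2\dual{\alpha}{e_j}/\|\alpha\|^2$. Also
$c_{ij}$ is self-adjoint, being a combination of $1$ and reflections.
The right-hand side is therefore unchanged on exchanging $(i,a)$ with
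$(j,b)$, which proves symmetry in degree $n+1$.

By invariance and adjointness the radical is a submodule. It does not
contain $V_\chi$, so it lies in $R(\chi)$. Conversely, if
$a\in R(\chi)$, then $(p(T)a)_0\in R_0(\chi)=0$ for all $p$, so $a$
is in the radical.
\end{proof}

Put $F=-\frac12\sum_iT_i^2$, and let $M_n(\chi)[\chi]$ be the
$\chi$-isotypic component of $M_n(\chi)$. We recover
\cite[Remarque~5.5]{De}.

\begin{cor}\label{cor55}
We have $\dim L(\chi)<\infty$ if and only if, for some $n\ge0$,
\begin{equation}\label{eqs}
(E^nv,a)=0\quad\text{for all }a\in M_{2n}(\chi)[\chi].
\end{equation}
In that case the least such $n$ is $1-b_\chi(k)$. For fixed $n$,
condition \eqref{eqs} is a finite system of polynomial equations in
$k$. For $\chi=\triv$ it reads $F^n(\calP_{2n}^W)=0$.
\end{cor}

\begin{proof}
For $a\in M_{2n}(\chi)$ we have $(E^nv,a)=(-1)^n(v\mid F^na)$. The
map $F^n:M_{2n}(\chi)\to V_\chi$ is $W$-linear, so it kills the
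isotypic components of type other than $\chi$. By Lemma~\ref{lem54},
\eqref{eqs} therefore means that $E^nv\in R_{2n}(\chi)$. Now apply
Theorem~\ref{thm51} and Proposition~\ref{prop53}(i).

The $W$-module $\calP\otimes V_\chi$ does not depend on $k$, and by
\eqref{comm} the action of $T_i$ on it is affine in $k$. Letting $a$
run through a basis gives finitely many polynomial equations. Finally,
$M(\triv)=\calP$ and $M_{2n}(\triv)[\triv]=\calP_{2n}^W$.
\end{proof}

\section{Examples}\label{sec6}

Assume that $R$ is irreducible, and take $\chi=\triv$ and $v=1$. Both
examples below are known. We refer to \cite[\S6]{De} for computations
in rank two, which we do not repeat, and to \cite{Et} for the list of
all $k$ with $\dim L(\triv)<\infty$.

\subsection*{The case $m=0$}
We have $\calP_2^W=\C E$ and
$F(E)=-\frac12\sum_iT_i(z_i)=-b_\triv(k)$. By Corollary~\ref{cor55}
and Proposition~\ref{prop53}, $L(\triv)=\C$ exactly when
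$\sum_{\alpha\in R^+}k_\alpha=-\ell/2$.

\subsection*{Type $\mathsf A_1$}
Here $\calP=\C[z]$, $b_\triv(k)=k+\frac12$, and
\[
T(z^{2m+2})=(2m+2)z^{2m+1},\qquad T(z^{2m+1})=(2m+1+2k)z^{2m}.
\]
By Proposition~\ref{prop53}, finite dimension requires
$k=-m-\frac12$ with $m\in\N$. For this value $F(z^{2m+2})=0$, so
$L(\triv)$ is finite-dimensional and equals $\C[z]/(z^{2m+1})$. The
vector $u$ of \eqref{top} is a multiple of $z^{2m}$.

\begin{thebibliography}{GGOR}

\bibitem[BE]{BE} R.~Bezrukavnikov and P.~Etingof, \emph{Parabolic
induction and restriction functors for rational Cherednik algebras},
Selecta Math. (N.S.) \textbf{14} (2009), 397--425.

\bibitem[De]{De} C.~Dez\'el\'ee, \emph{Repr\'esentations de dimension
finie de l'alg\`ebre de Cherednik rationnelle}, arXiv:math/0111210.

\bibitem[Du]{Du} C.~F.~Dunkl, \emph{Differential-difference operators
associated to reflection groups}, Trans. Amer. Math. Soc.
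\textbf{311} (1989), 167--183.

\bibitem[DO]{DO} C.~F.~Dunkl and E.~M.~Opdam, \emph{Dunkl operators
for complex reflection groups}, Proc. London Math. Soc. (3)
\textbf{86} (2003), 70--108.

\bibitem[Et]{Et} P.~Etingof, \emph{Supports of irreducible spherical
representations of rational Cherednik algebras of finite Coxeter
groups}, with an appendix by S.~Griffeth, arXiv:0911.3208.

\bibitem[EG]{EG} P.~Etingof and V.~Ginzburg, \emph{Symplectic
reflection algebras, Calogero--Moser space, and deformed
Harish-Chandra homomorphism}, Invent. Math. \textbf{147} (2002),
243--348.

\bibitem[Gi]{Gi} V.~Ginzburg, \emph{On primitive ideals}, Selecta
Math. (N.S.) \textbf{9} (2003), 379--407.

\bibitem[GGOR]{GGOR} V.~Ginzburg, N.~Guay, E.~Opdam and R.~Rouquier,
\emph{On the category $\mathcal O$ for rational Cherednik algebras},
Invent. Math. \textbf{154} (2003), 617--651.

\bibitem[He]{He} G.~J.~Heckman, \emph{A remark on the Dunkl
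differential-difference operators}, in: Harmonic Analysis on Reductive
Groups, Progr. Math. \textbf{101}, Birkh\"auser, 1991, 181--191.

\bibitem[No]{No} E.~Norton, \emph{Irreducible representations of
rational Cherednik algebras for exceptional Coxeter groups, Part~I},
arXiv:1411.7990.

\end{thebibliography}

\end{document}
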